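# A counting proof of Macura's polynomial divergence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Macura constructed, for each $d\ge 1$, a finite square complex whose universal cover is CAT(0) and has polynomial divergence of degree $d$. We give a short proof of this theorem. For the lower bound, we close a detour up to a loop and fill the loop mod 2. A parity rule produces $\binom{r-d}{d}$ geodesics in the filling, and each of them determines a different edge of the loop.

## 1. Introduction

Fix $d\ge1$ and let
$$G=\langle a_0,\dots,a_d \mid a_0a_i=a_ia_{i-1}\ \ (1\le i\le d)\rangle .$$
Let $X$ be the universal cover of the presentation complex, with each 2-cell a unit Euclidean square. Its vertex set is $G$. Write $B(O,r)$ and $S(O,r)$ for open balls and spheres in $X$.

For $O\in X$ and $0<\rho\le1$, let $\delta_\rho(r)$ be the supremum, over $x,y\in S(O,r)$, of the distance from $x$ to $y$ in the path metric of $X\setminus B(O,\rho r)$. The family $(\delta_\rho)$ is Gersten's *divergence* [G], and $\delta_1$ is Macura's *detour function*.

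**Theorem (Macura [M2]).** *The complex $X$ is CAT(0) and has polynomial divergence of degree $d$. More precisely, for every $O$ and $\rho$ there are $c,C>0$ such that $cr^d\le\delta_\rho(r)\le Cr^d$ for all large $r$.*

We deduce this from two estimates.

**Proposition A.** *Let $r>d$ be an integer. Let $\alpha$ be an edge path from $a_d^{\,n}$ to $a_0^{\,m}$, where $m,n\in\mathbb Z$, all of whose vertices have word length at least $r$. Then*
$$|\alpha|\ \ge\ \frac12\binom{r-d}{d}.$$

**Proposition B.** *There is $C=C(d)$ such that, for all $O\in X$ and $r>0$, any two points of $S(O,r)$ are joined outside $B(O,r)$ by a path of length at most $C(r+1)^d$.*

### Previous proofs

The difficult half of the theorem is the lower bound. Macura [M2, §5] cuts a detour along the strips dual to the $a_d$-edges and inducts on the degree. The pieces can leave the subcomplexes to which one would like to apply the induction. She therefore enlarges the inductive statement to "almost detour paths" with "legal shortcuts" over "raised corners". She then analyses the projections of a shortest such path to a chain of subcomplexes.

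Brady and Tran [BT] study the same tower of HNN extensions over other base groups. They also cut paths along hyperplanes and induct over corners. The group $G$ is free-by-cyclic, and Macura's earlier paper [M1] treats mapping tori of polynomially growing automorphisms using relative train tracks.

Other CAT(0) groups with divergence of any given degree were found by Behrstock and Druţu [BD] and by Dani and Thomas [DT]. Levcovitz [L] gives general hyperplane criteria for polynomial lower bounds, using disc diagrams.

The upper bound already has a short proof. Gersten [G] bounds the divergence of a free-by-cyclic group by the distortion of its fibre, and Tran [T, Remark 3.6] applies this to $G$.

### What is new

The contribution of this paper is the proof of Proposition A, together with its explicit bound. It is a single count in the fixed complex $X$, based on three short lemmas. The detour is never cut, projected or shortened. There is no induction on $d$, no enlarged class of detours and no disc diagram. The "legal words" below extend Macura's raising rays by allowing the index to fall as well as rise.

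Our proof of Proposition B follows Gersten's idea of pushing a path to a distant level; compare also the combs of [BT, §4.1]. We include it to obtain the theorem at full strength, with $\rho=1$ and an arbitrary centre. Only standard facts about CAT(0) square complexes are quoted.

## 2. The complex

Put $t=a_0$. A *letter* is a symbol $a_i^{\pm1}$, and its *index* is $i$. Write $(g,s)$ for the edge from $g$ to $gs$. Its index is that of $s$.

If $s$ has index $i$ with $1\le i<d$, put $\hat s=a_{i+1}^{-1}$. The edge $e=(g,s)$ is the $a_i$-side of exactly one square of the relation $ta_{i+1}=a_{i+1}a_i$. Call this square $Q(e)$. It does not depend on the orientation of $e$.

```
   g ----- s -----> gs
   |                |
   ŝ      Q(e)      ŝ
   v                v
   • ---- t^±1 ---> •
```

If $s$ has index $d$, then $\hat s$ does not exist, and every mention of it below is to be ignored.

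The link of a vertex of $X$ has the letters as its vertices. Its $4d$ edges, read off from the corners of the relations, are
$$\{a_i,\ t^{\pm1}\}\quad\text{and}\quad\{a_i^{-1},\ a_{i-1}^{\pm1}\}\qquad(1\le i\le d).\tag{1}$$
So the link is a simple graph with the following properties.

- **(L1)** Adjacent letters have different indices. If $s$ has index at least 1, its only neighbour of larger index is $\hat s$.
- **(L2)** For $j\ge1$, the only neighbours of $a_j$ of smaller index are $t^{\pm1}$.

By (L1), the letter of least index in a triangle would have to be $t^{\pm1}$. But the neighbours $a_1^{-1},a_1,\dots,a_d$ of $t^{\pm1}$ are pairwise non-adjacent. Hence the link has no triangles, and $X$ is CAT(0) by the link condition [BH, II.5].

We use the following standard properties of CAT(0) square complexes [S, §4; C]. Hyperplanes have their usual cubical meaning.

- **(H1)** Each hyperplane separates $X$ into two sides. An edge path is a geodesic of the 1-skeleton if and only if it crosses no hyperplane twice.
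- **(H2)** The two hyperplanes through a square are distinct, and they cross in no other square. (The second assertion holds because hyperplanes are convex.)
- **(H3)** If two distinct edges at a vertex both lead closer to a vertex $z$ in the 1-skeleton, then they are adjacent sides of a square. (This is the quadrangle property of median graphs.)

We also use the usual approximation of paths by edge paths.

- **(E)** There is an integer $K=K(d)$ such that, for each path of length $\ell$ between two vertices, some edge path of length at most $K(\ell+1)$ has the same endpoints and lies in its $K$-neighbourhood.

To see this, divide the path into $\lceil\ell\rceil$ pieces of length at most 1 and move the division points to nearest vertices. Consecutive vertices are within distance 3, so they are joined by edge paths of uniformly bounded length.

## 3. The lower bound

In this section, distances and geodesics are those of the 1-skeleton. We identify a word with the edge path from $1$ that it labels.

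### Greedy paths

For vertices $g$ and $z$, let $D(g,z)$ be the set of letters $s$ such that $gs$ is closer to $z$ than $g$ is. By (H1), $s\in D(g,z)$ exactly when the hyperplane dual to $(g,s)$ separates $g$ from $z$. By (H3), any two letters of $D(g,z)$ are adjacent in the link.

So, if $g\ne z$, the set $D(g,z)$ has a unique letter of largest index. Call it the *greedy step* from $g$ to $z$. Starting at $1$ and taking greedy steps gives a geodesic, the *greedy path* to $z$. (Its label is a shortlex normal form.) By (L1), for a letter $s$ of index at least 1,
$$s\text{ is the greedy step from }g\text{ to }z\iff s\in D(g,z)\ \text{ and }\ \hat s\notin D(g,z).\tag{2}$$

Call a nonempty reduced word in $a_1^{\pm1},\dots,a_d^{\pm1}$ *legal* if no letter $a_j^{-1}$ directly follows a letter of index less than $j$.

**Lemma 1.** *If the last step of a legal word is the greedy step to $z$, then the whole word is an initial segment of the greedy path to $z$.*

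*Proof.* We work backwards along the word. Let $(g,s)$ and $(gs,s')$ be consecutive edges, and suppose that $s'$ is the greedy step from $gs$ to $z$. We claim that neither $s^{-1}$ nor $\hat s$ lies in $D(gs,z)$.

Suppose first that the index of $s'$ is at most that of $s$. Then $s^{-1}$ and $\hat s$ are different from $s'$ and have index at least that of $s'$. The claim follows because $s'$ is greedy.

Otherwise $s'=a_j$ for some $j$, by legality. Then $D(gs,z)\subseteq\{a_j,t,t^{-1}\}$ by (L2), and this set contains neither $s^{-1}$ nor $\hat s$.

Now $s^{-1}\notin D(gs,z)$ gives $s\in D(g,z)$. The edges $(g,\hat s)$ and $(gs,\hat s)$ are opposite sides of $Q(g,s)$. They are therefore dual to the same hyperplane, and $g$ and $gs$ lie on the same side of it. So $\hat s\notin D(gs,z)$ gives $\hat s\notin D(g,z)$. By (2), $s$ is the greedy step from $g$ to $z$. ∎

### Marked words

Let $\alpha$ be as in Proposition A. Let $\lambda$ be the loop that runs from $1$ along $a_d^{\,n}$, then along $\alpha$, and then back to $1$ along $t^{-m}$.

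There is a homomorphism $G\to\mathbb Z^2$ sending $a_d$ to $(0,1)$ and every other generator to $(1,0)$. It shows that $|\alpha|\ge|m|+|n|$. Hence
$$|\lambda|\le2|\alpha|.\tag{3}$$

Since $X$ is simply connected, there is a finite set $\Sigma$ of squares with $\partial\Sigma=\lambda$ mod 2. Here $\partial\Sigma$ is the set of edges that lie in an odd number of squares of $\Sigma$.

Call an edge $e$ of index $i\ge1$ *marked* if

- $i<d$ and $Q(e)\in\Sigma$, or
- $i=d$ and $e\in\partial\Sigma$.

A *marked word* is a legal word whose last edge is marked.

**Lemma 2.** *Marked words are geodesics, and there are at most $|\lambda|$ of them.*

*Proof.* Let $w$ be a marked word with last edge $e=(g,s)$, and let $H$ be the hyperplane dual to $e$. We choose an edge $f$ of $\lambda$ dual to $H$.

If $s$ has index $d$, take $f=e$. Otherwise let $H'$ be the hyperplane dual to $(g,\hat s)$. Let $W$ be the set of edges dual to $H$ that lie on the same side of $H'$ as $g$. A square that is not crossed by both $H$ and $H'$ has zero or two sides in $W$. By (H2), the only square crossed by both is $Q(e)$, and it has exactly one side in $W$. Since $Q(e)\in\Sigma$, an odd number of edges of $\partial\Sigma$ lie in $W$. Let $f$ be one of them.

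In either case, let $z$ be the endpoint of $f$ that $H$ separates from $g$. By construction, $s\in D(g,z)$ and $\hat s\notin D(g,z)$. By (2) and Lemma 1, $w$ is an initial segment of the greedy path to $z$. In particular $w$ is a geodesic, and the greedy path crosses $H$ exactly once, along $e$.

It follows that $f$ determines $w$. Indeed, $H$ is the hyperplane dual to $f$, the vertex $z$ is the endpoint of $f$ that $H$ separates from $1$, and $w$ is the greedy path to $z$ stopped just after it crosses $H$. ∎

**Lemma 3.** *Let $w$ be a marked word of length less than $r$, whose last letter $s$ has index $i$. Then at least one of the following holds.*

- **Rise.** *The word $wa_j$ is marked for some $j>i$.*
- **Fork.** *The word $ws$ is marked and, if $i\ge2$, so is $wa_{i-1}$ or $wa_{i-1}^{-1}$.*

*Proof.* All the words listed are legal, so we only have to find marked edges at the endpoint $g$ of $w$. Since $|w|<r$, the vertex $g$ is not on $\alpha$. Since $w$ is a geodesic, $g\ne1$.

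We claim that, for $2\le k\le d$,
$$\text{an even number of the edges }\ (g,a_k^{-1}),\ (g,a_{k-1}),\ (g,a_{k-1}^{-1})\ \text{ are marked.}\tag{4}$$
By (1), the squares containing the edge $(g,a_k^{-1})$ are $Q(g,a_{k-1})$, $Q(g,a_{k-1}^{-1})$ and, if $k<d$, also $Q(g,a_k^{-1})$. If $k<d$, this edge is not on $\lambda$, so an even number of the three squares belong to $\Sigma$. If $k=d$, this edge is marked precisely when exactly one of the two squares belongs to $\Sigma$. This proves (4).

Let $j\ge i$ be the largest index of a marked edge at $g$. Then both $(g,a_j)$ and $(g,a_j^{-1})$ are marked. For $j<d$, this is (4) with $k=j+1$. For $j=d$, it holds because $g$ must be an interior vertex of the side $a_d^{\,n}$ of $\lambda$.

If $j>i$, we have a rise. If $j=i$, then $ws$ is marked, and for $i\ge2$ the second branch of the fork comes from (4) with $k=i$. ∎

### Proof of Proposition A

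Let $A$ be a $d$-element subset of $\{1,\dots,r-d\}$. We build a marked word $w_A$.

Begin with the first letter $a_d^{\pm1}$ of $\lambda$. It is a marked word, because $1$ is not on $\alpha$. Then, for $k=1,\dots,\max A-1$ in turn:

1. take rises until the current word has a fork;
2. at the fork, lower the index by one if $k\in A$, and repeat the last letter if $k\notin A$.

The index starts at $d$ and is lowered only $d-1$ times. So it is at least 2 whenever we need to lower it. It never exceeds $d$, so there are at most $d-1$ rises altogether. The length of the word therefore never exceeds
$$1+(\max A-1)+(d-1)\le r-1,$$
and Lemma 3 applies at every stage.

The word $w_A$ determines $A$. Ignore its first letter and the letters at which the index rises, and number the remaining letters $1,\dots,\ell$. Then $A$ consists of $\ell+1$ and the numbers of the letters at which the index falls.

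Hence there are at least $\binom{r-d}{d}$ marked words. By Lemma 2 and (3),
$$\binom{r-d}{d}\le|\lambda|\le2|\alpha|.\qquad∎$$

## 4. The upper bound

We return to the CAT(0) metric and prove Proposition B. If $d=1$, then $X$ is the Euclidean plane and a circular arc suffices. Let $d\ge2$, let $B=B(O,r)$, and let $x,y\in S(O,r)$. Because $B$ is convex:

> $(\ast)$ If a geodesic passes through a point outside $B$, then one of its two halves starting at that point avoids $B$.

**Moving to vertices.** Apply $(\ast)$ to a segment through $x$ that crosses a square parallel to a side. Then apply it to the edge so reached. This joins $x$ to a vertex $p$ by a path of length at most 2 outside $B$. Join $y$ to a vertex $q$ in the same way.

Let $V$ be the set of vertices within distance $r+2$ of $O$. It contains $p$, $q$ and the endpoints of every edge that meets $B$. By (E), any two vertices of $V$ are joined by an edge path of length less than
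$$M=\lfloor K(2r+5)\rfloor+1.$$

Define the *height* homomorphism $h\colon G\to\mathbb Z$ by $h(a_i)=1$ for all $i$, and put $h_0=\min_Vh$. Then $h<h_0+M$ on $V$. So an edge path avoids $B$ if all its vertices have height at least $h_0+M$.

**Climbing.** The rays from $p$ labelled $a_1a_1\cdots$ and $a_2a_2\cdots$ together form a geodesic line. Indeed, at each vertex the two directions of the line are distinct and non-adjacent in the link. So the line is a local geodesic, and hence a geodesic [BH, II.1.4].

By $(\ast)$, one of these two rays avoids $B$. Follow it for $M$ steps to a vertex $p'$, and obtain $q'$ from $q$ in the same way. Both $p'$ and $q'$ have height at least $h_0+M$. Going through $p$ and $q$ gives an edge path $\beta$ from $p'$ to $q'$ of length less than $3M$, on which $h\ge h_0-M$.

**Pushing $\beta$ up.** The conjugation $g\mapsto t^{-1}gt$ is given by the substitution
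$$\phi(t)=t,\qquad\phi(a_1)=a_1,\qquad\phi(a_i)=a_ia_{i-1}^{-1}t\quad(2\le i\le d).$$
If a word $w$ labels a path from $g$ to $g'$, then $\phi(w)$ labels a path from $gt$ to $g't$. An edge between heights $k$ and $k+1$ is replaced by a path whose vertices have heights $k+1$ and $k+2$.

Apply the substitution $2M$ times to $\beta$. The result is a path from $p't^{2M}$ to $q't^{2M}$ on which $h\ge h_0+M$. This path avoids $B$, and so do the two $t$-segments joining its ends to $p'$ and $q'$. We have now joined $x$ to $y$ outside $B$.

**Length.** Let $\ell_i(N)$ be the length of the unreduced word $\phi^N(a_i)$. Then $\ell_0(N)=\ell_1(N)=1$, and
$$\ell_i(N+1)=\ell_i(N)+\ell_{i-1}(N)+1\qquad(i\ge2).$$
Induction on $N$ gives $\ell_i(N)\le(2N+1)^{i-1}$ for $i\ge1$. So the path from $x$ to $y$ has length at most
$$4+2M+4M+3M(4M+1)^{d-1}\ \le\ C(r+1)^d.\qquad∎$$

## 5. Proof of the theorem

We saw in §2 that $X$ is CAT(0). Proposition B gives $\delta_\rho(r)\le\delta_1(r)\le C(r+1)^d$.

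For the lower bound, consider a path of length $\ell$ outside $B(1,R)$ that joins the $a_d$-line through $1$ to the $a_0$-line through $1$. Extend each end by at most 1 along its line to reach a vertex, and apply (E). This gives an edge path of length at most $K(\ell+3)$ whose vertices have distance, and hence word length, at least $R-K-1$ from $1$. For large $R$, Proposition A yields
$$\ell\ \ge\ \frac1{2K}\binom{\lfloor R\rfloor-K-1-d}{d}-3\ \ge\ c'R^d,\tag{5}$$
with $c'=c'(d)>0$. This is Macura's lower bound for detours over a basic $d$-corner.

Finally, let $O$ be arbitrary. After translating by an element of $G$, we may assume that $O$ is within distance 1 of the vertex $1$. For $r\ge1$, both lines meet $S(O,r)$. A path outside $B(O,\rho r)$ also lies outside $B(1,\rho r-1)$. So (5) gives $\delta_\rho(r)\ge c'(\rho r-1)^d$ for all large $r$. ∎

## References

- **[BD]** J. Behrstock and C. Druţu, *Divergence, thick groups, and short conjugators*, Illinois J. Math. 58 (2014), 939–980.
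- **[BH]** M. R. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Grundlehren 319, Springer, 1999.
- **[BT]** N. Brady and H. C. Tran, *Divergence of finitely presented groups*, Groups Geom. Dyn. 15 (2021), 1331–1361.
- **[C]** V. Chepoi, *Graphs of some CAT(0) complexes*, Adv. in Appl. Math. 24 (2000), 125–179.
- **[DT]** P. Dani and A. Thomas, *Divergence in right-angled Coxeter groups*, Trans. Amer. Math. Soc. 367 (2015); arXiv:1211.4565.
- **[G]** S. M. Gersten, *Quadratic divergence of geodesics in CAT(0) spaces*, Geom. Funct. Anal. 4 (1994), 37–51.
- **[L]** I. Levcovitz, *Divergence of CAT(0) cube complexes and Coxeter groups*, Algebr. Geom. Topol. 18 (2018); arXiv:1611.04378.
- **[M1]** N. Macura, *Detour functions and quasi-isometries*, Q. J. Math. 53 (2002), 207–239.
- **[M2]** N. Macura, *CAT(0) spaces with polynomial divergence of geodesics*, Geom. Dedicata 163 (2013); arXiv:1101.3355.
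- **[S]** M. Sageev, *Ends of group pairs and non-positively curved cube complexes*, Proc. London Math. Soc. (3) 71 (1995), 585–617.
- **[T]** H. C. Tran, *On distortion of normal subgroups*, arXiv:1611.07453.
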